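\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{thm}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Low crossings in the two-dimensional random walk loop-soup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the random walk loop-soup of intensity $\alpha$ in a box of $\Z^2$ of size $N$, we study the lowest level below which the occupation field has a macroscopic crossing. We show that this level is of order $\log N$ for every $\alpha>1/2$, whereas it is of order $1$ for $\alpha\leq 1/2$. At $\alpha=1/2$ we also show that the exit sets of the Gaussian free field from a large interval are fractal.
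\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the continuous-time random walk on $\Z^2$ that jumps along each edge at rate $1$, with transition probabilities $p_t$ and bridges $\P^t_{x,y}$. The \textit{random walk loop-soup} of intensity $\alpha>0$ \cite{LTF,LeJan} is the Poisson point process of intensity $\alpha\mu$, where
\[
\mu=\sum_{x\in\Z^2}\int_0^\infty \P^t_{x,x}\,p_t(x,x)\frac{dt}{t}.
\]
All distances and diameters refer to the sup norm $|\cdot|$. Let $\Lambda_N=\{x\in\Z^2:|x|\leq N\}$ and $\partial\Lambda_N=\Lambda_N\setminus\Lambda_{N-1}$. Let $G_N$ be the Green's function of $X$ killed on $\partial\Lambda_N$.

We will use two versions of the model. On the discrete box, $\mathcal{L}^N_\alpha$ consists of the loops that stay in $\{|x|<N\}$, including those that visit a single vertex. The \textit{occupation field} $\ell(x)$ is the total time they spend at $x$. On the metric graph, where each edge is a segment of length $1$, the loops are Brownian and $\ell$ extends to a continuous function \cite{Lu16}.

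At $\alpha=1/2$ one has $\ell=\phi^2/2$, where $\phi$ is the Gaussian free field (GFF). It has covariance $G_N$ on the vertices and is interpolated by standard Brownian bridges. Given $|\phi|$, the signs of the components of $\{\phi\neq 0\}$ are independent and uniform. These two facts hold on any finite connected metric graph with a non-empty Dirichlet boundary \cite{LeJan,Lu16}. Since intensities add, at $\alpha=p/2$ one has $\ell=\|\phi\|^2/2$, where $\phi$ has $p$ independent components and $\|\cdot\|$ is the Euclidean norm.

In the bulk, $\ell$ is typically of order $\log N$. We ask how low it can be kept along a long path. Let $R\subset(-1,1)^2$ be a closed non-degenerate rectangle with sides parallel to the axes. Define the \textit{crossing level}
\[
\mathcal{H}_N=\min_\gamma\ \max_{x\in\gamma\cap\Z^2}\ell(x),
\]
where $\gamma$ ranges over the lattice paths that cross $NR\cap\Z^2$ from left to right. Define $\widetilde{\mathcal{H}}_N\geq\mathcal{H}_N$ in the same way, with the maximum taken over all points of the edges of $\gamma$.

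Gao, Nolin and Qian \cite{GNQ} proved that for $\alpha<1/2$ a large constant level allows crossings with probability bounded below, and that for $\alpha=1/2$ the level $C\log\log N$ does. Aru, Garban and Sep\'ulveda \cite{AGS} proved that for $\alpha\geq 1$ there are no crossings at level $o((\log N)^{1/3})$. Their argument relies on the rotation symmetry of the vector-valued GFF. The behaviour for $\alpha\in(1/2,1)$ is asked in \cite[Remark 1.8]{GNQ}. Our main result gives the order of the crossing level at every intensity.

\begin{thm}\label{ThmMain}
There is an absolute constant $c_*>0$ such that the following holds for every $R$.
\begin{enumerate}
\item If $\alpha\leq 1/2$, the sequence $\widetilde{\mathcal{H}}_N$ is tight.
\item If $\alpha>1/2$, the sequence $\widetilde{\mathcal{H}}_N/\log N$ is tight. Moreover, with $\bar\alpha=\min(\alpha-1/2,1)$, there is $c(R,\alpha)>0$ such that for large $N$,
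\[
\P\big(\mathcal{H}_N\leq c_*\bar\alpha^2\log N\big)\leq N^{-c(R,\alpha)}.
\]
\end{enumerate}
\end{thm}

Part (2) answers the question of \cite{GNQ}, and it also improves on \cite{AGS}. For a GFF with at least two components, the best crossing has $\max\|\phi\|$ of exact order $\sqrt{\log N}$, while the lower bound in \cite{AGS} is of order $(\log N)^{1/6}$. A recent preprint of Fang and Xu \cite{FX} announces the tightness of bulk crossing heights for the planar discrete GFF. We have not seen its detailed statements and do not use it. We claim no priority for part (1), which we obtain on the way to the next theorem.

Call an edge \textit{$a$-low} if $\ell\leq a^2/2$ at both of its endpoints (discrete version), or on the whole edge (metric version). The \textit{exit sets} $A_N$ and $\widetilde A_N$ are the sets of vertices joined to $\partial\Lambda_N$ by $a$-low edges, in the discrete and metric versions respectively. For the scalar GFF and large $a$, exit sets are conjectured in \cite{AGS} to be macroscopic and fractal.

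\begin{thm}\label{ThmFractal}
Let $\alpha=1/2$. There are $a_0,c_0>0$ such that for $a\geq a_0$, some $c(a)>0$ and all large $N$,
\[
N^{2-\frac{\pi}{16a^2}-e^{-c_0a^2}}\leq \E[\#\widetilde A_N]\leq N^{2-\frac{\pi}{16a^2}+o(1)},
\qquad
\E[\#\widetilde A_N]\leq\E[\#A_N]\leq N^{2-c(a)}.
\]
\end{thm}

The number $2-\pi/(16a^2)$ is the dimension of the two-valued set $\mathbb{A}_{-a,a}$ of the continuum GFF \cite{ASW,SSV}. Finally, the transition in $a$ is sharp, and crossings persist at the critical level. For $\alpha<1/2$, sharpness is already in \cite{GNQ}.

\begin{thm}\label{ThmSharp}
In either version there is $a_c(\alpha)\in(0,\infty]$, finite if and only if $\alpha\leq 1/2$, with the following properties.
\begin{enumerate}
\item Let $a<a_c(\alpha)$. Whenever $x+\Lambda_{2m}\subset\Lambda_N$, an $a$-low path joins $x$ to $x+\partial\Lambda_m$ with probability at most $Ce^{-cm}$, where $c,C>0$ depend only on $\alpha$ and $a$.
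\item Let $a_c(\alpha)\leq a<\infty$. For every $R$, the probability of an $a$-low crossing of $NR$ stays bounded away from $0$ as $N\to\infty$.
\end{enumerate}
\end{thm}

We do not identify $a_c$, the best constant in front of $\log N$, or the scaling limit of the exit sets.

The method comes from Lupu's proof \cite{Lu19} that loop-soup clusters converge to CLE. The danger there is that microscopic loops glue large clusters together. Lupu does not estimate these gluings. He moves to the metric graph at $\alpha=1/2$, where two pieces of boundary with prescribed $|\phi|$ interact only through an effective conductance, and an exact formula leaves no room for extra connections. He then reaches other intensities by writing a loop-soup as the union of two independent ones. In our problem the danger is that high regions of opposite signs get glued into a barrier at the lattice scale. We follow the same two steps.

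In the first step we stop the metric graph GFF when $|\phi|$ reaches $a$. The signs at the stopping points form an Ising model whose couplings are $a^2$ times effective conductances. This is a many-point form of the computation in \cite[Lemma 2.1]{Lu19}; see also \cite{LW}. Along a straight boundary the couplings decay like the inverse square of the distance, and Fr\"ohlich and Spencer \cite{FS} proved that such a chain is ordered at low temperature. We adapt their contours to an arbitrary connected boundary, so that nothing has to be known about the exit set. The harmonic extension of the stopped field is then close to $\pm a$, and an exact Gaussian identity forces the exit set to be large. The idea of reading the size of an exit set from the spins on its boundary is used in \cite{AGS} in the opposite direction, with disordered spins.

In the second step we write $\mathcal{L}^N_\alpha$ as the union of $\mathcal{L}^N_{1/2}$ and an independent $\mathcal{L}^N_{\alpha-1/2}$. Raising the boundary value of the GFF amounts to adding long excursions. We cut these excursions into pieces of a given size and close each piece into a loop. This shows that the additional loops of any one dyadic size block crossings as well as a shift of the field of order $\bar\alpha/\sqrt{\log N}$. There are of order $\log N$ sizes. Comparing derivatives in this way goes back to Aizenman and Grimmett \cite{AG}, and a scale-by-scale comparison involving the GFF appears in \cite{DGRSY}.

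Section \ref{secSigns} treats the Ising model, and Section \ref{secExit} applies it to exit sets. Section \ref{secExit} also contains the estimate on vector-valued fields behind the upper bound of order $\log N$. Section \ref{secLoops} carries out the second step. The theorems are proved in Section \ref{secCross}.

The constants $c,C$ are positive and absolute unless stated otherwise. We will use three standard facts; see \cite{LL,LTF}. First,
\begin{equation}\label{Green}
G_N(x,y)\leq\frac{1}{2\pi}\log\frac{N}{1+|x-y|}+C,\qquad G_N(x,x)\geq\frac{1}{2\pi}\log(1+N-|x|)-C.
\end{equation}
Second, for each $L$ and uniformly in $n\geq1$,
\begin{equation}\label{BigLoops}
\mu(\text{loops in }\Lambda_{Ln}\text{ of diameter at least }n)\leq C(L).
\end{equation}
Third, let $H_{x,m}f$ be the harmonic extension to $x+\Lambda_{2m}$ of the values of $f$ on $x+\partial\Lambda_{2m}$. Put $|\nabla f|^2(y)=\sum_{y'\sim y}(f(y')-f(y))^2$. The mean value inequality and the Dirichlet principle give
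\begin{equation}\label{Gradient}
|\nabla H_{x,m}f|^2(y)\leq Cm^{-2}\sum_{\text{edges }vv'\text{ of }x+\Lambda_{2m}}(f(v)-f(v'))^2,\qquad y\in x+\Lambda_m.
\end{equation}

\section{Signs on a rough boundary}\label{secSigns}

Let $V\subset\Z^2$ be finite and connected, with $V^c=\Z^2\setminus V$ connected. Choose a point, called a \textit{tip}, inside each edge from $V$ to $V^c$. Let $\T$ be the set of tips. The \textit{domain} $U$ is the union of the edges within $V$ and of the segments from $V$ to the tips. These segments also count as edges of $U$, and we identify them with the lattice edges that contain them.

Write $\En(g)=\int|g'|^2$ for the energy of a function on a metric graph. For $\sigma\in\{-1,1\}^\T$, let $u_\sigma$ be the harmonic extension of $\sigma$ to $U$. Then
\[
\En(u_\sigma)=\sum_{\{t,t'\}\subset\T}C^{\rm eq}(t,t')(\sigma_t-\sigma_{t'})^2,
\]
where $C^{\rm eq}\geq0$ are the conductances of the equivalent network on $\T$. We study the Ising measure
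\[
\mathbf{P}_U(\sigma)\propto\exp\big(-a^2\En(u_\sigma)/2\big).
\]
No constant below depends on $U$.

Let $d(x)$ be the distance from $x$ to $V^c$. Let $Y$ be the sequence of vertices visited by the Brownian motion on the metric graph, without immediate repetitions, ended by the first tip it hits. Apart from its last step, $Y$ is an initial piece of a simple random walk killed on leaving $V$.

\begin{lemma}\label{LemWalk}
There is $\delta\in(0,1)$ such that (1)--(3) hold for the killed walk, and hence for $Y$. Moreover (4) holds.
\begin{enumerate}
\item Suppose that $x+\Lambda_r$ meets $V^c$ and that $L\geq r\geq1$. Started from one of the sets $x+\Lambda_r$ and $x+\partial\Lambda_L$, the walk reaches the other with probability at most $C(r/L)^\delta$.
\item Consider boxes $x_i+\Lambda_L$ that meet $V^c$, with centres at mutual distance at least $L$. The expected number of them hit by the walk is at most $C$.
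\item From $x$, the expected number of visits to $\{2^k\leq d<2^{k+1}\}$ is at most $C4^k\min(1,(2^{-k}d(x))^\delta)$.
\item If a function $g$ on the metric graph vanishes on $V^c$, then $\sum_{x\in V}g(x)^2d(x)^{-2}\leq C\En(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is the weak Beurling estimate. In each dyadic annulus that it has to cross, the walk makes a circuit with probability at least $c$. Such a circuit meets $V^c$, which is connected and unbounded.

By (1), a walk started within distance $2L$ of $V^c$ is killed before moving by $CL$ with probability at least $1/2$. Before moving by $CL$ it can meet only a bounded number of the boxes, and it makes $O(L^2)$ steps on average. Iterating gives (2), and the bound $C4^k$ in (3). The other factor in (3) comes from (1), since the walk must first travel a distance $2^k-d(x)$.

Point (4) is a lattice form of Ancona's Hardy inequality \cite{An}. Let $w$ solve $-\Delta w=d^{\delta/2-2}$ in $V$, with $w=0$ on $V^c$. Summing (3) over $k$ gives $w\leq Cd^{\delta/2}$, so that $-\Delta w/w\geq cd^{-2}$. On an edge $xy$ within $V$,
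\[
\Big(\frac{g(x)^2}{w(x)}-\frac{g(y)^2}{w(y)}\Big)(w(x)-w(y))\leq(g(x)-g(y))^2.
\]
Summation by parts therefore gives $\sum_V g^2(-\Delta w)/w\leq\En(g)$.
\end{proof}

Fix $\sigma$. Let $\varsigma$ be the sign of $u_\sigma$ on $V\cup\T$, with $0$ counted as positive. An edge of $U$ is \textit{nodal} if $\varsigma$ differs at its two ends. Link two nodal edges if they are sides of the same unit square. The resulting connected classes are the \textit{nodal lines}.

Given a finite set $E$ of edges, call a unit square \textit{odd} if an odd number of its sides are in $E$. The number of times a closed lattice path uses $E$ has the same parity as the sum of its winding numbers around the odd squares. If $E$ is a union of nodal lines, every odd square has a corner in $V^c$. Indeed, a square with four corners in $V$ has an even number of nodal sides, and $E$ contains all or none of them.

\begin{lemma}\label{LemLine}
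Every nodal line has an edge with an endpoint $x\in V$ such that $d(x)=1$.
\end{lemma}

\begin{proof}
Take an edge of the line. By the maximum principle, each of its two ends is joined to a tip by a path on which $\varsigma$ is constant. Extend these paths to $V^c$ and join them there. The closed path so obtained uses the line exactly once. Thus the line has an odd square, and this square has a corner in $V^c$.
\end{proof}

A \textit{cell} is a maximal dyadic square $Q=2^kx+\{0,\dots,2^k-1\}^2$, $x\in\Z^2$, on which $d\geq 2^k$. The cells partition $V$, and $2^k\leq d\leq 2^{k+2}$ on $Q$. Two cells are adjacent if they are at distance $1$. Adjacent cells have comparable sides, so each cell has a bounded number of neighbours.

Mark the cells that contain an endpoint of a nodal edge. A \textit{block} is a connected component of marked cells. All endpoints in $V$ of a given nodal line lie in one block. For a union $\Gamma$ of blocks, let $D(\Gamma)=1+\operatorname{diam}\Gamma$. By Lemma \ref{LemLine},
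\begin{equation}\label{dD}
d\leq D(\Gamma)\quad\text{on }\Gamma.
\end{equation}
The same lemma shows that each block contains a cell of side $1$. Hence a block of $n$ cells satisfies $\log D\leq Cn$.

Let $M\geq1$. Start from the blocks. As long as two of the current sets satisfy
\begin{equation}\label{Merge}
\operatorname{dist}(\Gamma,\Gamma')\leq e^M\min(D(\Gamma),D(\Gamma'))^{3/2},
\end{equation}
replace them by their union, in some deterministic order. The final sets are the \textit{contours} of $\sigma$. This type of rule is due to Fr\"ohlich and Spencer \cite{FS}. A set is \textit{admissible} if it is a contour of some $\sigma$.

\begin{lemma}\label{LemEntropy}
An admissible set of $n$ cells satisfies $\log D\leq CMn$. At most $e^{CMn}$ such sets contain a given cell.
\end{lemma}

\begin{proof}
When two sets with $D_1\leq D_2$ are merged, their union has
$D\leq D_1+D_2+e^MD_1^{3/2}\leq 3e^MD_1^{1/2}D_2$. Thus
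\[
\log D+\tfrac12\log D_1\leq\log D_1+\log D_2+M+\log 3.
\]
Sum over the merges that produced $\Gamma$, of which there are fewer than $n$. The intermediate terms cancel, and
\begin{equation}\label{Telescope}
\log D(\Gamma)+\tfrac12\sum_{\rm merges}\log D_1\leq\sum_{\rm blocks}\log D+n(M+\log3)\leq CMn.
\end{equation}

For each merge put $j=\lceil\log(e^MD_1^{3/2})\rceil$. The two merged sets contain two cells at distance at most $e^j$. By \eqref{dD}, both cells have side at most $2e^j$. Join them by a link labelled $j$. Add a spanning tree of each block, with links labelled $0$. We get a tree on the cells of $\Gamma$, and by \eqref{Telescope} its labels sum to at most $CMn$.

There are at most $4^n$ rooted plane trees with $n$ vertices, and at most $e^{CMn}$ such labellings. Given one end of a link labelled $j$, there are at most $Ce^{2j}$ choices for the other end. The count follows.
\end{proof}

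Say that a contour $\Gamma$ is \textit{far from} $x$ if $\operatorname{dist}(x,\Gamma)>e^MD(\Gamma)^{3/2}$.

\begin{lemma}\label{LemShield}
Started from $x$, the walk $Y$ hits a contour far from $x$ with probability at most $Ce^{-\delta M}$. If $x$ lies in a contour, then $Y$ hits another contour with probability at most $Ce^{-\delta M}$.
\end{lemma}

\begin{proof}
Consider the contours $\Gamma_i$ far from $x$ with $2^k\leq D(\Gamma_i)<2^{k+1}$. Pick $x_i\in\Gamma_i$ and let $L=\lfloor e^M2^{3k/2}\rfloor$. The points $x_i$ are at distance more than $L$ from $x$ and from each other. The box $x_i+\Lambda_{2^{k+1}}$ contains $\Gamma_i$, and it meets $V^c$ by \eqref{dD}. Points (1) and (2) of Lemma \ref{LemWalk} give
\[
\sum_i\P_x(Y\text{ hits }\Gamma_i)\leq C(2^k/L)^\delta\sum_i\P_x(Y\text{ hits }x_i+\Lambda_L)\leq Ce^{-\delta M}2^{-\delta k/2}.
\]
Summing over $k$ proves the first claim.

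Now let $x$ lie in a contour $\Gamma$. Since \eqref{Merge} fails for distinct contours, every other contour $\Gamma'$ with $D(\Gamma')\leq D(\Gamma)$ is far from $x$. The remaining ones are at distance more than $e^MD(\Gamma)\geq e^Md(x)$ from $x$, and Lemma \ref{LemWalk}(1) applies to their union.
\end{proof}

From now on $M$ is large enough for both bounds in Lemma \ref{LemShield} to be at most $1/4$.

\begin{lemma}\label{LemEnergy}
There is $c_1>0$, independent of $M$, such that for every admissible set $\Gamma$ of $n$ cells,
\[
\mathbf{P}_U(\Gamma\text{ is a contour})\leq16^ne^{-c_1a^2n}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a contour of $\sigma$. Let $E$ be the set of nodal edges with an endpoint in $\Gamma$. It is a union of nodal lines. As $V^c$ is connected and unbounded, a closed path in $V$ does not wind around any odd square, so it uses $E$ an even number of times. Hence there is $\tau:V\cup\T\to\{-1,1\}$ that changes sign exactly across $E$. We normalise it to be $1$ at a fixed tip.

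A path between two tips can be closed through $V^c$. Therefore $\tau|_\T$ is determined by the set of odd squares. Each odd square has a corner in $\Gamma$ with $d=1$, and this corner is a cell by itself. So, given $\Gamma$, there are at most $16^n$ possibilities for $\tau|_\T$. For each of them the map $\sigma\mapsto\tau\sigma$ is a bijection. It is thus enough to show that
\begin{equation}\label{Gain}
\En(u_\sigma)-\En(u_{\tau\sigma})\geq cn.
\end{equation}

On each $e\in E$ the function $u_\sigma$ has a unique zero $z_e$. Extend $\tau$ to the edges so that it switches at these zeros, and put $g=\tau u_\sigma-u_{\tau\sigma}$. The function $\tau u_\sigma$ is continuous and has the same energy as $u_\sigma$, and $g$ vanishes on $\T$. By orthogonality, the left side of \eqref{Gain} equals $\En(g)$.

The sign $\tau\varsigma$ changes only across nodal edges outside $E$. By Lemma \ref{LemShield}, the walk from $x\in\Gamma$ uses none of them with probability at least $3/4$. In that case it ends at a tip $t$ with $\tau(t)\sigma_t=\tau(x)\varsigma(x)$. Thus $\tau(x)\varsigma(x)u_{\tau\sigma}(x)\geq1/2$. This inequality also holds at every tip. The two ends of an edge $e\in E$ have the same value of $\tau\varsigma$, so $|u_{\tau\sigma}|\geq1/2$ on $e$. Consequently
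\begin{equation}\label{gLarge}
|g(z_e)|\geq1/2\qquad\text{for all }e\in E.
\end{equation}

Extend $g$ by $0$ outside $U$. In each cell of $\Gamma$ choose an endpoint $x$ of an edge $e\in E$. If $d(x)\leq100$, a path of bounded length joins $z_e$ to $V^c$, and $g$ has energy at least $c$ on it.

Suppose that $d(x)>100$. By Lemma \ref{LemLine}, the nodal line of $e$ contains an edge of each circuit $x+\partial\Lambda_j$ with $d(x)/4\leq j\leq d(x)/2$. If $|g|\geq1/4$ on the whole circuit, the sum of $g^2d^{-2}$ over its vertices is at least $c/d(x)$. Otherwise, by \eqref{gLarge} and Cauchy--Schwarz, the energy of $g$ on the circuit is at least $c/d(x)$. Summing over $j$, the box of radius $d(x)/2$ around $x$ contributes at least $c$ to $\En(g)+\sum g^2d^{-2}$.

There is one path or box for each cell. They have bounded overlap, because $d$ is comparable to the side of the cell on each such box. By Lemma \ref{LemWalk}(4),
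\[
cn\leq\En(g)+\sum_Vg^2d^{-2}\leq C\En(g).\qedhere
\]
\end{proof}

\begin{proposition}\label{PropOrder}
There are $a_0,c_0>0$ such that, for $a\geq a_0$ and $\eta=e^{-c_0a^2}$, every domain $U$ and every $z\in V$ satisfy
\[
\mathbf{P}_U\big(|u_\sigma(z)|\leq1-\eta\big)\leq\eta\,d(z)^{-3}.
\]
\end{proposition}

\begin{proof}
Suppose that all contours are far from $z$. By Lemma \ref{LemShield}, the walk from $z$ then uses no nodal edge with probability at least $1-Ce^{-\delta M}$. So $|u_\sigma(z)|\geq1-2Ce^{-\delta M}$.

By Lemma \ref{LemEntropy} and \eqref{dD}, an admissible set of $n$ cells that is not far from $z$ comes within distance $e^{CMn}$ of $z$, and can exist only if $d(z)\leq e^{CMn}$. Lemmas \ref{LemEntropy} and \ref{LemEnergy} therefore give, for an absolute constant $C_1$,
\[
\mathbf{P}_U(\text{some contour is not far from }z)\leq d(z)^{-3}\sum_{n\geq1}e^{(C_1M-c_1a^2)n}.
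\]
Take $M=c_1a^2/(2C_1)$, then $c_0$ small and $a_0$ large.
\end{proof}

We enlarge $a_0$ so that $\eta\leq1/3$, and we put $b=(1-2\eta)a$.

\section{Computations on the exit set}\label{secExit}

In this section $N\geq2$, $\alpha=p/2$, and $\phi$ is the metric graph GFF on $\Lambda_N$ with $p$ components. Consider the component of $\{\|\phi\|\leq a\}$ that contains the boundary. Its vertex set is $\widetilde A_N$.

Fix $z\in\Lambda_N$. If $z\notin\widetilde A_N$, let $U$ be the closure of the component of $z$ in the complement of the above set, and let $V$ be its vertex set. Almost surely $U$ is a domain in the sense of Section \ref{secSigns}. Indeed, an edge with both ends in $V$ cannot meet the explored set, and each vertex of $\Lambda_N\setminus V$ is joined to $\widetilde A_N$ outside $V$. We have $\|\phi\|=a$ at the tips, and $d(z)=\operatorname{dist}(z,\widetilde A_N)$.

Let $h$ be the harmonic extension to $U$ of $\phi|_\T$, and let $G_U$ be the Green's function of $U$. If $z\in\widetilde A_N$, put $U=\emptyset$, $h(z)=\phi(z)$ and $G_U=0$. Let $\mathcal{F}$ be generated by $U$ and by the field on $O$, the complement of $U\setminus\T$. For $p=1$, write $\phi|_\T=a\sigma$, and let $\mathcal{P}$ be the partition of $\T$ induced by the components of $O\cap\{\phi\neq0\}$.

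\begin{lemma}\label{LemLaw}
On the event $z\notin\widetilde A_N$, given $\mathcal{F}$, the field $\phi-h$ is a GFF on $U$ with zero boundary values. If $p=1$, then given $(U,\mathcal{P})$, the law of $\sigma$ is $\mathbf{P}_U$ conditioned on being constant on each class of $\mathcal{P}$.
\end{lemma}

\begin{proof}
Up to a constant, the law of $\phi$ is the Lebesgue measure on the values at interior vertices, times a Brownian bridge law on each edge weighted by the heat kernel between its end values.

Fix a possible value of $V$. On each edge from $y\notin V$ to $x\in V$, run the path from $y$ and stop it when its norm reaches $a$. This value of $V$ occurs exactly when all these paths stop before $x$, and all these vertices $y$ are joined to the boundary by low edges outside $V$.

Apply the strong Markov property of Brownian motion on each of these edges. On the above event, the law of $\phi$ splits into two factors. The first governs the positions of the tips and the field on $O$. It is proportional to the law of a GFF on the graph where $V$ is deleted and the edges leading to $V$ are left dangling, this field being stopped as above and restricted to an event that depends only on its norm. The second factor is the unnormalised law of the GFF on $U$ with boundary values $\phi|_\T$. This proves the first claim.

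Let $p=1$. Under the first factor, the signs of the clusters are independent and uniform given $|\phi|$. So, given $(U,\mathcal{P})$, $\sigma$ is uniform among the configurations that are constant on each class. The total mass of the second factor is $Z(U)\exp(-a^2\En(u_\sigma)/2)$, with $Z(U)$ independent of $\sigma$. This proves the second claim.
\end{proof}

Computing $\E[e^{\theta\phi^i(z)}]$ with the help of Lemma \ref{LemLaw}, we get for each component $i$ and each $\theta\in\mathbb{C}$ the exact identity
\begin{equation}\label{Identity}
\E\big[\exp\big(\theta h^i(z)+\theta^2G_U(z,z)/2\big)\big]=\exp\big(\theta^2G_N(z,z)/2\big).
\end{equation}
The bound $\|h(z)\|\leq a$ is automatic. The next two propositions bound $\|h(z)\|$ from below.

\begin{proposition}\label{PropScalar}
Let $p=1$ and $a\geq a_0$. On the event $z\notin\widetilde A_N$,
\[
\P\big(|h(z)|<b\,\big|\,U,\mathcal{P}\big)\leq2\eta\,d(z)^{-3}.
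\]
\end{proposition}

\begin{proof}
We use the Edwards--Sokal coupling \cite{Gr}. The measure $\mathbf{P}_U$ is obtained by giving independent uniform signs to the clusters of a random-cluster model on $\T$, with cluster weight $2$ and edge parameters $1-\exp(-2a^2C^{\rm eq}(t,t'))$. Let $\Theta$ be the largest harmonic measure of a cluster, seen from $z$. Then $|u_\sigma(z)|\geq2\Theta-1$.

If $\Theta\leq1-\eta$, the clusters can be divided into two families of harmonic measure at most $1-\eta$ each, because $\eta\leq1/3$. With conditional probability at least $1/2$, the contributions of the two families to $u_\sigma(z)$ have a non-positive product. In that case $|u_\sigma(z)|\leq1-\eta$. By Proposition \ref{PropOrder}, the event $\Theta\leq1-\eta$ has probability at most $2\eta d(z)^{-3}$.

Forcing $\sigma$ to be constant on the classes of $\mathcal{P}$ raises some edge parameters to $1$. This stochastically increases the random-cluster measure \cite{Gr}, and hence $\Theta$. Lemma \ref{LemLaw} concludes the proof.
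\end{proof}

\begin{proposition}\label{PropVector}
For all $p\geq1$ and $a>0$,
\[
\E\big[(a^2-\|h(z)\|^2)\mathbf{1}_{z\notin\widetilde A_N}\big]\leq Cp\log N.
\]
\end{proposition}

\begin{proof}
Given $\mathcal{F}$, the sequence $h(Y_j)$ is a martingale whose final value has norm $a$. Thus
\begin{equation}\label{QV}
a^2-\|h(z)\|^2=\E_z\sum_j\|h(Y_{j+1})-h(Y_j)\|^2,
\end{equation}
where $\E_z$ averages over the walk only. We bound the contribution of one component, which we still denote by $h$ and $\phi$. We extend $\phi$ by $0$ outside $\Lambda_N$.

For $v\in V$, let $S_v=\{w\in V:|w-v|\leq d(w)/2\}$. On $S_v$ one has $2d(v)/3\leq d(w)\leq2d(v)$. Let $Y_*\in\Lambda_N\setminus V$ be the outer end of the edge on which $Y$ stops. By Lemma \ref{LemWalk}(1) there is an absolute $K\geq1$ such that, from any point of $S_v$, one has $|Y_*-v|\leq Kd(v)$ with probability at least $1/2$. Together with Lemma \ref{LemWalk}(3) this gives
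\begin{equation}\label{Visits}
\E_z[\text{number of visits to }S_v]\leq Cd(v)^2\,\P_z\big(|Y_*-v|\leq Kd(v)\big).
\end{equation}

Let $\Omega$ be the largest oscillation of $\phi$ on an edge. A union bound gives $\E[\Omega^2]\leq C\log N$. Since $h=\E[\phi|\mathcal{F}]$, each squared increment of $h$ is at most $\E[\Omega^2|\mathcal{F}]$. The expected number of steps made from $\{d\leq8K\}$ is bounded. So these steps contribute at most $C\log N$ to the expectation of \eqref{QV}.

If $d(w)>8K$, then \eqref{Gradient} gives
\[
|\nabla h|^2(w)\leq Cd(w)^{-2}\sum_{|v-w|\leq d(w)/2}|\nabla h|^2(v).
\]
By \eqref{Visits}, the remaining steps therefore contribute to \eqref{QV} at most
\begin{equation}\label{Cone}
C\sum_{d(v)>4K}|\nabla h|^2(v)\,\P_z\big(|Y_*-v|\leq Kd(v)\big)
\leq C\max_{x\in\Lambda_N\setminus V}\ \sum_{\substack{d(v)>4K\\|v-x|\leq Kd(v)}}|\nabla h|^2(v).
\end{equation}
Put $m(v,x)=\lfloor|v-x|/(4K)\rfloor$. For the pairs in \eqref{Cone} we have $1\leq m\leq d(v)/4$. Hence $h=\E[H_{v,m}\phi|\mathcal{F}]$ on $v+\Lambda_{2m}$. By Jensen's inequality, \eqref{Cone} is at most $C\E[\max_{x\in\Lambda_N}\mathcal{Q}_x(\phi)|\mathcal{F}]$, where
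\[
\mathcal{Q}_x(f)=\sum_{v\in\Lambda_N,\ |v-x|\geq4K}|\nabla H_{v,m(v,x)}f|^2(v).
\]

These quadratic forms are deterministic. By \eqref{Gradient}, the term indexed by $v$ is at most $C|v-x|^{-2}$ times the energy of $f$ within distance $|v-x|/2$ of $v$. Summing over $v$ gives $\mathcal{Q}_x\leq C\En$. Moreover, a linear form whose square is at most $\varepsilon\En$ has variance at most $\varepsilon$ under the GFF. So $\E[\mathcal{Q}_x(\phi)]\leq C\sum_v|v-x|^{-2}\leq C\log N$.

Thus $\mathcal{Q}_x(\phi)=\sum_i\lambda_i\zeta_i^2$, with independent standard Gaussians $\zeta_i$, where $0\leq\lambda_i\leq C$ and $\sum_i\lambda_i\leq C\log N$. It follows that $\E[e^{c\mathcal{Q}_x(\phi)}]\leq N^C$, and then that $\E[\max_x\mathcal{Q}_x(\phi)]\leq C\log N$.
\end{proof}

\begin{proposition}\label{PropDeep}
Let $1\leq n<N$ and $t=\frac{1}{2\pi}\log(N/n)+C$. Then
\[
\P(\widetilde A_N\cap\Lambda_n=\emptyset)\leq
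\begin{cases}
2\eta+2e^{-b^2/(2t)}&\text{if }p=1\text{ and }a\geq a_0,\\
Cpa^{-2}\log N+2pe^{-a^2/(4pt)}&\text{in general.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Take $z=0$. On the event in question, $G_U(0,0)\geq G_n(0,0)\geq G_N(0,0)-t$, by \eqref{Green}. Applying \eqref{Identity} with $\theta=\pm u/t$, we get for $u>0$
\[
\P\big(\widetilde A_N\cap\Lambda_n=\emptyset,\ |h^i(0)|\geq u\big)\leq2e^{-u^2/(2t)}.
\]
For the first bound take $u=b$ and use Proposition \ref{PropScalar}. For the second take $u=a/\sqrt{2p}$. If all components of $h(0)$ are smaller than $u$ in absolute value, then $a^2-\|h(0)\|^2\geq a^2/2$. Proposition \ref{PropVector} and Markov's inequality bound the probability of this.
\end{proof}

\section{Computations on the additional loops}\label{secLoops}

In this section we work on the discrete box, and $\phi$ is scalar. Write $\ell_\gamma$ for the occupation field of a path $\gamma$. Let $\P_x$ be the law of $X$ started at $x$ and killed on $\partial\Lambda_N$. The excursion measure is $\nu=\sum_{|x|<N}\kappa(x)\P_x$, where $\kappa(x)$ is the number of neighbours of $x$ in $\partial\Lambda_N$.

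We need two isomorphism theorems. Eisenbaum's identity \cite{Ei} states that for $s\geq0$, $\psi=\phi+s$ and bounded measurable $\Phi$,
\begin{equation}\label{Eisenbaum}
\E\big[\psi(x)\Phi(\psi^2/2)\big]=s\,\E\otimes\E_x\big[\Phi(\psi^2/2+\ell_X)\big].
\end{equation}
In particular the left side is non-negative whenever $\Phi$ is.

Next, for $u>0$ one can couple $\phi$ with a Poisson point process of excursions of intensity $u^2\nu/2$ so that $\phi+u>0$ on all the excursions \cite[Section 2]{ALS}. Hence, for any family $\mathcal{S}$ of lattice paths,
\begin{equation}\label{Positive}
\P(\text{there is no path in }\mathcal{S}\text{ on which }\phi>-u)\leq\exp\Big(-\frac{u^2}{2}\,\nu(\gamma\text{ contains a path in }\mathcal{S})\Big).
\end{equation}
We will apply this to circuits in an annulus and to crossings of a rectangle, of size proportional to that of the box. In both cases the $\nu$-mass is bounded below uniformly in the size, by the gambler's ruin estimate and the invariance principle.

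Given a centre $q$, write $Q_j=q+\Lambda_j$. The first lemma says that the field cannot be large on average near a low path.

\begin{lemma}\label{LemLocal}
Suppose that $Q_{16r}\subset\Lambda_N$. Fix points $y_j\in\partial Q_j$ for $2r<j\leq3r$, and put $W=r^{-1}\sum_j\psi(y_j)$. Let $B$ be the event that $\psi\leq a$ on some lattice path from $Q_{6r}$ to $\partial Q_{8r}$. Then for all $s,a,t\geq0$,
\[
\P(B,\ W\geq a+t)\leq Ce^{-ct^2}.
\]
\end{lemma}

\begin{proof}
On $Q_{16r}$ write $\psi=\mathfrak{h}+\phi^0$, where $\mathfrak{h}=H_{q,8r}\psi$ and $\phi^0$ is a GFF with zero boundary values. Each of the following three events has probability at least $1-Ce^{-ct^2}$.
\begin{itemize}
\item The oscillation of $\mathfrak{h}$ on $Q_{8r}$ is at most $t/3$. Indeed, by \eqref{Gradient}, $\mathfrak{h}(x)-\mathfrak{h}(y)$ is a centred Gaussian of variance at most $C|x-y|^2/r^2$ there. Dudley's bound and Gaussian concentration apply.
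\item $r^{-1}\sum_j\phi^0(y_j)\leq t/3$. Indeed $|y_j-y_{j'}|\geq|j-j'|$, so this average has bounded variance by \eqref{Green}.
\item There is a circuit around $Q_{6r}$ in $\{6r<|x-q|<8r\}$ on which $\phi^0>-t/3$. This follows from \eqref{Positive}.
\end{itemize}
If all three hold and $W\geq a+t$, then $\mathfrak{h}\geq a+t/3$ on $Q_{8r}$. So $\psi>a$ on the circuit, and $B$ fails.
\end{proof}

Fix the rectangle $R$. Take $N$ so large that the width of $NR$ and its distance to $\partial\Lambda_N$ both exceed $20\sqrt N$. Let $F(\ell)$ be the indicator that some left-right crossing of $NR$ has $\ell\leq a^2/2$ at all its vertices. Put
\[
\nabla_\gamma F(\ell)=F(\ell)-F(\ell+\ell_\gamma)\in\{0,1\}.
\]
This quantity is non-decreasing in $\ell_\gamma$.

Let $\mu'$ be the restriction of $\mu$ to the loops in $\{|x|<N\}$ that visit at least two vertices. It is a finite measure. Let $\ell'$ be the occupation field of a Poisson point process of intensity $\beta\mu'$, independent of $\phi$. For the rest of the section,
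\[
\psi=\phi+s,\qquad\ell=\psi^2/2+\ell',\qquad f(\beta,s)=\E[F(\ell)].
\]
The function $f$ is continuously differentiable, since $\mu'$ is finite and $s$ only shifts a non-degenerate Gaussian vector. Russo's formula for Poisson processes gives the first of the identities
\begin{equation}\label{Derivatives}
-\partial_\beta f=\int\E[\nabla_\lambda F(\ell)]\,\mu'(d\lambda),\qquad
-\partial_sf=s\int\E[\nabla_\gamma F(\ell)]\,\nu(d\gamma).
\end{equation}
For the second, differentiate the density of $\psi$ to get $\partial_sf=\sum_x\kappa(x)\E[(\psi(x)-s)F(\ell)]$, and apply \eqref{Eisenbaum} given $\ell'$.

\begin{proposition}\label{PropCompare}
There is an absolute constant $C_2\geq1$ such that for all $\beta,s,a\geq0$,
\[
-\partial_sf\leq C_2\frac{a+\sqrt{\log N}}{\log N}\,(-\partial_\beta f)+\frac{C_2}{N}.
\]
\end{proposition}

\begin{proof}
We describe the path measures by their discrete skeletons. Under $\nu$, a path from the boundary to the boundary receives a factor $1/4$ for each visit to an interior vertex, and each such visit lasts an independent exponential time of rate $4$. The same rule gives the $\mu'$-measure of an unrooted loop whose skeleton is not a repetition of a shorter loop \cite{LeJan}.

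Let $r\leq\sqrt N$ be a power of $2$. Let $q$ range over the points of $r\Z^2$ within distance $r$ of $NR$, so that the boxes $Q_r$ cover $NR$. Fix an integer $j\in(2r,3r]$. A \textit{passage} around $q$ is a path $\xi$ that starts at a vertex $y(\xi)\in\partial Q_j$, reaches $Q_r$ without returning to $\partial Q_j$, and ends at its first visit to $\partial Q_{4r}$. Let $\pi_{q,j}$ be the measure on passages that gives a factor $1/4$ and an exponential time to each visit other than the first and the last. Only these intermediate visits count in $\ell_\xi$.

\textit{Cutting the excursions.} Add the visits of an excursion $\gamma$ to $\ell$ one at a time, in their order. This writes $\nabla_\gamma F(\ell)$ as a sum of non-negative increments, to which only visits to $NR$ contribute. Each visit to a box $Q_r$ is an intermediate visit of a passage, namely the one that starts at the preceding visit to $\partial Q_j$. Hence
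\[
\nabla_\gamma F(\ell)\leq\sum_q\ \sum_{\text{passages }\xi\text{ of }\gamma\text{ around }q}\nabla_\xi F(\ell+\ell_{\gamma^-}),
\]
where $\gamma^-$ is the part of $\gamma$ up to and including the first visit of $\xi$.

Integrate against $\nu$. By the product form of the weights, $\xi$ is distributed according to $\pi_{q,j}$, the time reversal of $\gamma^-$ has law $\P_{y(\xi)}$, and the rest of the excursion has total weight $1$. So \eqref{Derivatives} and \eqref{Eisenbaum} give
\begin{equation}\label{Cut}
-\partial_sf\leq\sum_q\int s\,\E\otimes\E_{y(\xi)}\big[\nabla_\xi F(\ell+\ell_X)\big]\pi_{q,j}(d\xi)
=\sum_q\int\E\big[\psi(y(\xi))\nabla_\xi F(\ell)\big]\pi_{q,j}(d\xi).
\end{equation}

\textit{Closing the passages.} Let $\mathcal{M}_{q,r}$ be the set of loops in $Q_{6r}$ that cross exactly once from $\partial Q_{4r}$ to $Q_r$. This set does not depend on $j$. For $\lambda\in\mathcal{M}_{q,r}$, let $y_j(\lambda)$ be the position of the last visit to $\partial Q_j$ during that crossing. Rooted at this visit, $\lambda$ is a passage $\xi$ from $y_j(\lambda)$ to some $w\in\partial Q_{4r}$, followed by a path from $w$ to $y_j(\lambda)$ in $Q_{6r}\setminus Q_r$. This decomposition is a bijection.

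Given $\xi$, the total weight of the closing paths is the Green's function of $Q_{6r}\setminus Q_r$ between $w$ and $y(\xi)$. It is at least $c$, since both points are at distance at least $r$ from the complement of this annulus. Also $\nabla_\lambda F\geq\nabla_\xi F\geq0$. By the positivity noted after \eqref{Eisenbaum}, these inequalities are preserved when we multiply by $\psi(y(\xi))$ and take expectations. So \eqref{Cut} yields
\[
-\partial_sf\leq C\sum_q\int_{\mathcal{M}_{q,r}}\E\big[\psi(y_j(\lambda))\nabla_\lambda F(\ell)\big]\mu'(d\lambda).
\]
By averaging over $j$, we may replace $\psi(y_j(\lambda))$ here with $W_\lambda=r^{-1}\sum_j\psi(y_j(\lambda))$.

\textit{Removing the weight.} If $\nabla_\lambda F(\ell)=1$, then a crossing of $NR$ on which $\ell\leq a^2/2$ meets $\lambda$. On this crossing $\psi\leq a$, so the event $B$ of Lemma \ref{LemLocal} occurs. Take $t$ to be a large multiple of $\sqrt{\log N}$. The lemma gives
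\[
\E[W_\lambda\nabla_\lambda F]\leq(a+t)\E[\nabla_\lambda F]+\E[(W_\lambda-a-t)_+\mathbf{1}_B]\leq(a+t)\E[\nabla_\lambda F]+CN^{-3}.
\]
There are at most $CN^2$ centres, and $\mu'(\mathcal{M}_{q,r})\leq C$ by \eqref{BigLoops}. Therefore
\begin{equation}\label{OneScale}
-\partial_sf\leq C\big(a+\sqrt{\log N}\big)\sum_q\int_{\mathcal{M}_{q,r}}\E[\nabla_\lambda F(\ell)]\,\mu'(d\lambda)+\frac{C}{N}.
\end{equation}

A loop in $\mathcal{M}_{q,r}$ lies in $Q_{6r}$ and has diameter between $3r$ and $12r$. So a given loop belongs to $\mathcal{M}_{q,r}$ for a bounded number of pairs $(q,r)$. There are at least $c\log N$ values of $r$. Average \eqref{OneScale} over them and use \eqref{Derivatives}.
\end{proof}

\section{Order of the crossing level}\label{secCross}

We now prove the three theorems. Let $\mathcal{L}^{\leq m}_\alpha$ be the loop-soup on the whole metric graph, restricted to the loops of diameter at most $m$. In either version, its $a$-low edges form a percolation process that is invariant under the symmetries of $\Z^2$. It is positively associated, by the Harris--FKG inequality for Poisson processes.

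Let $\mathcal{C}(m,n)$ be the event that $[-m,m]\times[-n,n]$ has a low crossing from left to right. K\"ohler-Schindler and Tassion \cite[Theorem 1]{KST} proved that for each $\rho\geq1$ there is an increasing homeomorphism $\Psi_\rho$ of $[0,1]$ such that $\P(\mathcal{C}(\rho n,n))\geq\Psi_\rho(\P(\mathcal{C}(n,\rho n)))$, for all $n$ and all invariant positively associated bond percolation processes.

Let $\mathcal{A}_n$ be the event that a low path joins $\Lambda_n$ to $\partial\Lambda_{3n}$. It implies one of four translated and rotated copies of $\mathcal{C}(n,3n)$. By positive association, for $\rho\geq3$ and any $\mathcal{L}^{\leq m}_\alpha$,
\begin{equation}\label{RSW}
\P(\mathcal{C}(\rho n,n))\geq\Psi_\rho\big(1-(1-\P(\mathcal{A}_n))^{1/4}\big).
\end{equation}

Given $R$, choose $\varepsilon$ small and integers $\rho,L\geq3$ large, and put $n=\lfloor\varepsilon N\rfloor$. For large $N$ we then have $2N\leq Ln$, and a translate of $\mathcal{C}(\rho n,n)$ implies a crossing of $NR$.

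\begin{proof}[Proof of Theorem \ref{ThmMain}]
We start with the two tightness statements, in the metric version. The occupation field increases with $\alpha$, so we may assume that $\alpha=p/2$. We take $p=1$ and $a^2=K$ for (1), and $a^2=K\log N$ for (2).

The loops of $\mathcal{L}^{\leq Ln}_\alpha$ that meet $[-3n,3n]^2$ belong to $\mathcal{L}^{(L+4)n}_\alpha$. So for $\mathcal{L}^{\leq Ln}_\alpha$ we have $\P(\mathcal{A}_n)\geq\P(\widetilde A_{(L+4)n}\cap\Lambda_n\neq\emptyset)$. By Proposition \ref{PropDeep}, this tends to $1$ as $K\to\infty$, uniformly in large $N$. By \eqref{RSW}, so does $\P(\mathcal{C}(\rho n,n))$. Since $\mathcal{L}^N_\alpha\subset\mathcal{L}^{\leq Ln}_\alpha$, tightness follows.

We turn to the lower bound in (2). Let $a=\bar\alpha\sqrt{\log N}/(4C_2)$, and let $f$ be as in Section \ref{secLoops}. The soup $\mathcal{L}^N_\alpha$ contains independent soups of intensities $1/2$ and $\bar\alpha$. Thus
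\[
\P(\mathcal{H}_N\leq a^2/2)\leq f(\bar\alpha,0).
\]
By our choice of $a$, we have $2aC_2(a+\sqrt{\log N})/\log N\leq\bar\alpha$. Since $\partial_\beta f\leq0$, Proposition \ref{PropCompare} gives
\[
\frac{d}{d\theta}f\big(\theta\bar\alpha,2a(1-\theta)\big)=\bar\alpha\,\partial_\beta f-2a\,\partial_sf\leq\frac{2aC_2}{N},\qquad0\leq\theta\leq1.
\]
Hence $f(\bar\alpha,0)\leq f(0,2a)+2aC_2/N$.

A left-right crossing on which $|\phi+2a|\leq a$ excludes a top-bottom crossing on which $\phi>-a$. By \eqref{Positive}, $f(0,2a)\leq e^{-c(R)a^2}$. This proves the bound, with $c_*=1/(32C_2^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFractal}]
For real $\theta$, the identity \eqref{Identity} gives
\begin{equation}\label{Cosine}
\E\big[\cos(\theta h(z))e^{-\theta^2G_U(z,z)/2}\big]=e^{-\theta^2G_N(z,z)/2}.
\end{equation}
If $0<\theta<\pi/(2a)$, the left side is at least $\cos(\theta a)\P(z\in\widetilde A_N)$. For large $a_0$ we have $\theta^2<4\pi$. Summing over $z$ and using \eqref{Green}, we get $\E[\#\widetilde A_N]\leq C(a,\theta)N^{2-\theta^2/(4\pi)}$. Letting $\theta$ increase to $\pi/(2a)$ gives the upper bound for $\widetilde A_N$.

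Now take $\theta=\pi/(2b)$. Since $|h(z)|\leq a\leq3b$, the cosine in \eqref{Cosine} is non-positive unless $|h(z)|<b$. By \eqref{Green} and Proposition \ref{PropScalar},
\[
cN^{-\pi/(16b^2)}\leq\P(|h(z)|<b)\leq C\,\E\big[(1+\operatorname{dist}(z,\widetilde A_N))^{-3}\big].
\]
The sum of $(1+|z|)^{-3}$ over $\Z^2$ is finite. So summing over $z\in\Lambda_N$ gives $\E[\#\widetilde A_N]\geq cN^{2-\pi/(16b^2)}$. For large $a_0$ we have $\pi/(16b^2)<\pi/(16a^2)+\eta$, and the lower bound follows.

Clearly $\widetilde A_N\subset A_N$. To bound $A_N$ from above, let $\phi^m$ be the GFF on $\{m<|x|<4m\}$ with zero boundary values. The field $(\phi^m)^2/2$ is the occupation field of a part of $\mathcal{L}^{4m}_{1/2}$. Apply Theorem \ref{ThmMain}(1) to four rectangles. There is $a'$ such that, for large $m$ and with probability at least $1/2$, some circuit around the origin in $\{2m\leq|x|\leq3m\}$ has $|\phi^m|\leq a'$.

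Let $\chi$ equal $a+a'+1$ on this middle annulus and vanish outside $\{m<|x|<4m\}$, with $\En(\chi)\leq C(a)$. Then $\phi^m+\chi>a$ on the circuit. By the Cameron--Martin formula and Cauchy--Schwarz, $\phi^m$ itself exceeds $a$ on such a circuit with probability at least $e^{-\En(\chi)}/4$.

The loops contained in disjoint annuli around $z$ are independent, and a circuit of this kind keeps $z$ out of $A_N$. Hence $\P(z\in A_N)\leq C(1+N-|z|)^{-c(a)}$. It remains to sum over $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Let $p_k(a)$ be the probability of $\mathcal{A}_k$ for $\mathcal{L}^{\leq k}_\alpha$. Translates of $\mathcal{A}_k$ by points of $k\Z^2$ are independent when these points are at mutual distance more than $7k$. A low path of diameter $m\geq10k$ gives a self-avoiding chain of at least $cm/k$ neighbouring points of $k\Z^2$ at which the translated event occurs.

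By counting chains, we find an absolute $\varepsilon_0>0$ with the following property. If $p_k(a)<\varepsilon_0$, then for $\mathcal{L}^{\leq k}_\alpha$ a low path joins $x$ to $x+\partial\Lambda_m$ with probability at most $Ce^{-cm/k}$. Define
\[
a_c(\alpha)=\inf\{a:\ p_k(a)\geq\varepsilon_0\text{ for all }k\geq1\}.
\]
Each $p_k$ is non-decreasing and right-continuous, so the infimum is attained when it is finite. It is positive because $p_1(0)=0$.

Let $a<a_c(\alpha)$, and take $k$ with $p_k(a)<\varepsilon_0$. If $m>k$ and $x+\Lambda_{2m}\subset\Lambda_N$, then every loop of $\mathcal{L}^{\leq k}_\alpha$ that comes within distance $m$ of $x$ belongs to $\mathcal{L}^N_\alpha$. This gives (1).

Let $a_c(\alpha)\leq a<\infty$. By \eqref{RSW}, $\P(\mathcal{C}(\rho n,n))$ is bounded below for $\mathcal{L}^{\leq n}_\alpha$. By \eqref{BigLoops}, the probability that $\mathcal{L}^N_\alpha$ has no loop of diameter more than $n$ is bounded below as well. The two events are independent, and on the second one $\mathcal{L}^N_\alpha\subset\mathcal{L}^{\leq n}_\alpha$. This gives (2).

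If $\alpha\leq1/2$, Theorem \ref{ThmMain}(1) rules out (1) for large $a$, so $a_c(\alpha)<\infty$. If $\alpha>1/2$, Theorem \ref{ThmMain}(2) rules out (2) for every $a$, so $a_c(\alpha)=\infty$.
\end{proof}

\end{document}
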